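\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rh}{r_{\mathrm{h}}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[The Hubbard--Douglas formula and a characterization of ellipsoids]
{On the Hubbard--Douglas formula for Stokes friction\\ and a characterization of ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Potential theory; Equilibrium measure; Capacity; Stokes flow;
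Hydrodynamic radius; Monotonicity formula; Mellin transform; Ellipsoid}
\subjclass[2020]{31B15; 76D07; 35N25; 52A15}

\begin{document}

\begin{abstract}
The Hubbard--Douglas formula approximates the hydrodynamic radius of a rigid
particle by its electrostatic capacity. It is known to give a lower bound and to
be exact for ellipsoids. We prove that its error is bounded independently of the
shape: for every compact set in $\R^3$, the hydrodynamic radius is at most $16/9$
times the capacity, and the factor is at most $12/11$ for flat sets. We also prove
that among convex sets the formula is exact only for ellipsoids and elliptic
discs, and we extend this rigidity to two classes of non-convex sets. The upper
bound rests on the Wronskian of two harmonic functions and on the
Alt--Caffarelli--Friedman monotonicity formula. The rigidity rests on the Mellin
transforms of the one-dimensional projections of the equilibrium measure.
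\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction and main results}

Hubbard and Douglas \cite{HD} proposed in 1993 that a rigid Brownian particle of
arbitrary shape diffuses approximately like a ball whose radius is the
electrostatic capacity of the particle. This note treats two questions raised by
their formula. Is its error bounded over all shapes? For which shapes is it
exact? Theorem \ref{th:upper} answers the first question affirmatively, for all
compact sets. Theorem \ref{th:rigid} answers the second for convex sets and for
two wider classes.

We begin with the electrostatic side. Let $K\subset\R^3$ be compact. For
compactly supported probability measures $\mu,\nu$, put
\[
  U^\mu(x):=\int\frac{\mu(\dd y)}{|x-y|},\qquad
  \mathrm{I}(\mu,\nu):=\int U^\mu\,\dd\nu ,
\]
and let $\mathcal{P}(K)$ be the set of probability measures $\nu$ on $K$ with
finite energy $\mathrm{I}(\nu,\nu)$. A Borel set is \emph{polar} if it carries
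no such measure. If $K$ is not polar, the energy has a unique minimizer $\mu_K$ in
$\mathcal{P}(K)$, the \emph{equilibrium measure}, and the \emph{capacity} of $K$ is
\[
  \Cp(K):=\frac1{\mathrm{I}(\mu_K,\mu_K)} .
\]
We call the barycenter of $\mu_K$ the \emph{center of charge} of $K$, and we
write $B_K$ for the covariance matrix of $\mu_K$.

On the hydrodynamic side, let $\dot H^1$ be the space of functions or vector
fields in $L^6(\R^3)$ with gradient in $L^2(\R^3)$. The \emph{resistance matrix}
$\mathsf{R}=\mathsf{R}_K$ in a fluid of unit viscosity is given by the minimum
dissipation principle
\begin{equation}\label{eq:R}
  e\cdot\mathsf{R}e:=\min\Bigl\{\int_{\R^3}|\nabla u|^2\,\dd x:\
  u\in\dot H^1,\ \dv u=0,\ u=e\text{ on }K\Bigr\},\qquad e\in\R^3 .
\end{equation}
The condition on $K$ is understood quasi-everywhere; equivalently,
$\int u\,\dd\nu=e$ for all $\nu\in\mathcal{P}(K)$. The minimizer $u_e$ is unique
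and linear in $e$, so $\mathsf{R}$ is a symmetric matrix. For a smooth body, $u_e$
is the Stokes flow produced by the translation with velocity $e$, and
$-\mathsf{R}e$ is the drag force. Removing the divergence constraint shows that
$\mathsf{R}\geq4\pi\Cp(K)\,\Id$. The diffusion coefficient of a tumbling particle
is proportional to $\tr\mathsf{R}^{-1}$, and the \emph{hydrodynamic radius}
$\rh(K)$ is defined by
\begin{equation}\label{eq:rh}
  \frac1{6\pi\,\rh(K)}:=\frac13\tr\mathsf{R}_K^{-1}.
\end{equation}
For polar $K$ we set $\Cp(K)=\rh(K)=0$. The Hubbard--Douglas formula is the
approximation $\rh(K)\approx\Cp(K)$.

By an \emph{ellipsoid} we mean the image $\mathcal{E}$ of the closed unit ball
under an affine map of rank $2$ or $3$, so that elliptic discs are included.
Neither the fluid nor the electric field detects closed cavities or polar sets. We
therefore call $K$ \emph{essentially an ellipsoid} if, for some ellipsoid
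$\mathcal{E}$, the boundary of $\mathcal{E}$ in $\R^3$ is contained in $K$ and
$K\setminus\mathcal{E}$ is polar. The following facts are classical.

\begin{theorem}[Variational lower bound]\label{th:lower}
For every compact $K\subset\R^3$ we have $\rh(K)\geq\Cp(K)$. Equality holds if
$K$ is essentially an ellipsoid.
\end{theorem}

The inequality comes from using $\mu_K$ as a trial distribution of force in the
variational principle dual to \eqref{eq:R}; for bounds of this kind see Rotne and
Prager \cite{RP} and Weinberger \cite{W}. The equality for ellipsoids can be read
from Oberbeck's solution \cite{O}, and is one of the tests of the formula in
\cite{HD,DZH}. We include a proof of Theorem \ref{th:lower} in Appendix
\ref{ap:lower}, since we need the equality criterion that it provides.

The formula was derived in \cite{HD,DZH} by replacing the Oseen tensor with its
angular average. It agrees with known values to within a few percent, and it is
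the basis of software for computing the diffusivity of macromolecules \cite{ZENO}.
However, we know of no published upper bound for $\rh/\Cp$ that is uniform in the
shape. The usual way to pass from a capacitary potential to an admissible flow is
to correct its divergence with a Bogovskii operator \cite[Ch.~III]{G}. The norm
of that operator depends on the geometry, and it is unbounded in the presence of
thin channels. Our first result removes all such dependence.

\begin{theorem}[Universal upper bound]\label{th:upper}
For every compact $K\subset\R^3$,
\begin{equation}\label{eq:upperR}
  \mathsf{R}_K\leq16\pi\Cp(K)\,\Id
  \qquad\text{and}\qquad
  \tr\mathsf{R}_K\leq32\pi\Cp(K).
\end{equation}
Consequently
\begin{equation}\label{eq:two}
  \Cp(K)\leq\rh(K)\leq\frac{16}9\Cp(K).
\end{equation}
If $K$ is contained in a plane, then $\rh(K)\leq\frac{12}{11}\Cp(K)$.
\end{theorem}

Theorem \ref{th:upper} is proved in Section \ref{se:upper}. It requires no
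regularity or connectedness, so it covers porous bodies and fractal aggregates.

Our second result is a converse to the equality statement in Theorem
\ref{th:lower}.

\begin{theorem}[Characterization of ellipsoids]\label{th:rigid}
Let $K\subset\R^3$ be compact and not polar, with $\rh(K)=\Cp(K)$. Suppose that
one of the following conditions holds:
\begin{itemize}
\item[(i)] $K$ is star-shaped with respect to its center of charge;
\item[(ii)] $K$ is the closure of a connected open set, $B_K$ is invertible, and
  $4B_K^{-1}-\tr(B_K^{-1})\,\Id$ is positive definite.
\end{itemize}
Then $K$ is essentially an ellipsoid. In particular, a non-polar compact convex
set satisfies $\rh(K)=\Cp(K)$ if and only if it is an ellipsoid.
\end{theorem}

Theorem \ref{th:rigid} is proved in Section \ref{se:rigid}. The matrix condition in
(ii) holds whenever $B_K$ is close to a positive multiple of the identity, for
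instance when $K$ has the symmetries of a regular polyhedron.

The closest characterizations of ellipsoids that we know are the converse of
Newton's theorem \cite{Dive,DF} and its application to the conjectures of
P\'olya--Szeg\H{o} and Eshelby \cite{KM,Liu}. They concern the Newtonian
potential of Lebesgue measure on the body. The condition that arises here involves
an unknown measure and the Riesz kernel $|x|$, which is biharmonic and not
harmonic. The reduction of Riesz energies to one-dimensional projections, which we
use, was applied by Carrillo and Shu \cite{CS} to construct ellipsoidal energy
minimizers.

\begin{table}[htbp]
\centering
\begin{tabular}{l|c|c|c}
  $K$ & eigenvalues of $\mathsf{R}_K$ & $\rh(K)$ & $\Cp(K)$\\\hline
  unit ball & $6\pi,\ 6\pi,\ 6\pi$ & $1$ & $1$\\
  unit disc & $32/3,\ 32/3,\ 16$ & $2/\pi$ & $2/\pi$
\end{tabular}
\medskip
\caption{Two classical examples, in our normalization.}
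\end{table}

By \eqref{eq:two}, metric properties of capacity pass to Stokes friction, up to
an absolute constant.

\begin{corollary}[Unions and contractions]\label{co:metric}
Let $K,K_1,K_2,\ldots$ be compact subsets of $\R^3$.
\begin{itemize}
\item If $K\subset\bigcup_jK_j$, then $\rh(K)\leq\frac{16}9\sum_j\rh(K_j)$.
\item If $\Phi:K\to\R^3$ is $1$-Lipschitz, then $\rh(\Phi(K))\leq\frac{16}9\rh(K)$.
\end{itemize}
\end{corollary}

Corollary \ref{co:metric} is proved in Section \ref{se:metric}.

Two points are not settled here. We do not determine the best constant in
\eqref{eq:two}, which the known examples suggest is much closer to $1$. We also do
not know whether Theorem \ref{th:rigid} holds without (i) or (ii).

\section{Proofs}

\subsection{Proof of Theorem \ref{th:upper}}\label{se:upper}

Fix $\varepsilon>0$. By the outer regularity of capacity, there is a bounded open
set $\Omega\supset K$ with $C^\infty$ boundary and
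$\Cp(\overline\Omega)\leq\Cp(K)+\varepsilon$. Filling its cavities does not
change the capacity, so we may assume that $G:=\R^3\setminus\overline\Omega$ is
connected.

\subsubsection{Construction of a trial flow}

For $e\in\R^3$, let $v$ and $w_e$ be the harmonic functions in $G$ that vanish on
$\partial G$ and satisfy
\[
  v(x)\to1\quad\text{and}\quad w_e(x)-e\cdot x\to0
  \quad\text{as }|x|\to\infty .
\]
They are smooth up to $\partial G$, and we extend them by zero to $\Omega$. The
function $w_e$ is linear in $e$, we have $v>0$ in $G$, and
\begin{equation}\label{eq:v}
  \int_G|\nabla v|^2\,\dd x=4\pi\Cp(\overline\Omega).
\end{equation}
The derivatives of order $k\geq0$ of $v-1$ and of $w_e-e\cdot x$ are
$O(|x|^{-1-k})$ at infinity.

Consider the Wronskian
\begin{equation}\label{eq:wronskian}
  W_e:=v\,\nabla w_e-w_e\,\nabla v .
\end{equation}
It vanishes in $\Omega$ and tends to zero at $\partial G$, so it is locally
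Lipschitz on $\R^3$. In $G$,
\[
  \dv W_e=v\,\Delta w_e-w_e\,\Delta v=0,
  \qquad
  \curl W_e=2\,\nabla v\times\nabla w_e .
\]
At infinity, $W_e-e=O(|x|^{-1})$ and $\nabla W_e=O(|x|^{-2})$. Hence $e-W_e$ is
admissible in \eqref{eq:R}. The gradient and the curl of a divergence-free field in
$\dot H^1$ have the same $L^2$ norm, and therefore
\begin{equation}\label{eq:trial}
  e\cdot\mathsf{R}e\leq4\int_G|\nabla v\times\nabla w_e|^2\,\dd x .
\end{equation}

\subsubsection{A pointwise gradient bound}

The gradient of $w_e$ admits no bound independent of $\Omega$, because it is large
near sharp tips. However, \eqref{eq:trial} involves only its component tangent to
the level sets of $v$, and the next lemma bounds that component by $|e|$.

\begin{lemma}[Contraction property]\label{le:contraction}
For $x_0\in G$, the linear map $V(x_0):\R^3\to\R^3$ defined by
\[
  V(x_0)e:=\nabla w_e(x_0)-\frac{w_e(x_0)}{v(x_0)}\nabla v(x_0)
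\]
has operator norm at most $1$.
\end{lemma}

\begin{proof}
Put $f:=w_e-\frac{w_e(x_0)}{v(x_0)}\,v$. Then $f(x_0)=0$ and
$\nabla f(x_0)=V(x_0)e$; we may assume that this vector is not zero. The function
$f$ is Lipschitz on $\R^3$ and harmonic wherever it does not vanish. Its positive
and negative parts $f_+$ and $f_-$ are thus subharmonic on $\R^3$. Set
\[
  J_\pm(r):=\frac1{r^2}\int_{|x-x_0|<r}\frac{|\nabla f_\pm(x)|^2}{|x-x_0|}\,\dd x .
\]
By Lemma \ref{le:acf}, the product $J_+J_-$ is nondecreasing in $r$.

The integral of $|x-x_0|^{-1}$ over a half-ball with center $x_0$ and radius $r$
is $\pi r^2$. Since $f$ is smooth near $x_0$, it follows that
$J_\pm(r)\to\pi|\nabla f(x_0)|^2$ as $r\to0$. Since $\nabla f$ is bounded and
tends to $e$ at infinity, we also have $J_+(r)+J_-(r)\to2\pi|e|^2$ as
$r\to\infty$. Hence
\[
  \pi^2|\nabla f(x_0)|^4
  \leq\lim_{r\to\infty}J_+(r)J_-(r)
  \leq\lim_{r\to\infty}\Bigl(\frac{J_+(r)+J_-(r)}2\Bigr)^2
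  =\pi^2|e|^4 .\qedhere
\]
\end{proof}

\subsubsection{Conclusion for general compact sets}

We have $\nabla v\times\nabla w_e=\nabla v\times Ve$ in $G$. Lemma
\ref{le:contraction} gives $|\nabla v\times Ve|\leq|\nabla v|\,|e|$. The linear
map $y\mapsto\nabla v\times y$ has squared Hilbert--Schmidt norm $2|\nabla v|^2$,
and composing with a contraction does not increase that norm. For an orthonormal
basis $e_1,e_2,e_3$, this gives
\[
  \sum_{j=1}^3|\nabla v\times Ve_j|^2\leq2|\nabla v|^2 .
\]
We insert these two bounds in \eqref{eq:trial}, use \eqref{eq:v}, and let
$\varepsilon\to0$. This proves \eqref{eq:upperR}. If $K$ is not polar, the
inequality between the harmonic and arithmetic means then yields
\[
  6\pi\,\rh(K)=\frac3{\tr\mathsf{R}^{-1}}\leq\frac{\tr\mathsf{R}}3
  \leq\frac{32\pi}3\Cp(K).
\]
Together with Theorem \ref{th:lower}, this is \eqref{eq:two}.

\subsubsection{The case of flat sets}

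Let $K\subset\{x_3=0\}$ be non-polar, and let $\phi\in C_c^\infty(\R^3)$ equal $1$
near $K$. Denote by $a(k)$, $k\in\R^2$, the unitary Fourier transform of
$\phi(\cdot,0)$. Minimizing in $x_3$ for each $k$ gives
\begin{equation}\label{eq:trace}
  \int_{\R^2}2|k|\,|a(k)|^2\,\dd k\leq\int_{\R^3}|\nabla\phi|^2\,\dd x .
\end{equation}
Write $\rho:=|k|\,|x_3|$. We define a field $u=(u',u_3)$ through its Fourier
transform in $(x_1,x_2)$:
\begin{align*}
  (\hat u',\hat u_3)
  &:=a(k)\,\mathrm{e}^{-\rho}
     \Bigl(e-\rho\,\frac{k\cdot e}{|k|^2}\,k,\ -\ii x_3\,k\cdot e\Bigr)
     &&\text{if }e\in\{e_1,e_2\},\\
  (\hat u',\hat u_3)
  &:=a(k)\,\mathrm{e}^{-\rho}\bigl(-\ii x_3k,\ 1+\rho\bigr)
     &&\text{if }e=e_3 .
\end{align*}
In each case $u$ is continuous and divergence-free, tends to zero as
$|x_3|\to\infty$, and equals $\phi e$ on the plane. Integrating in $x_3$, we find
\[
  \int_\R\bigl(|k|^2|\hat u|^2+|\partial_3\hat u|^2\bigr)\dd x_3
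  =2|k|\,|a(k)|^2\times
  \begin{cases}
    1+(k\cdot e)^2/|k|^2&\text{if }e\in\{e_1,e_2\},\\
    2&\text{if }e=e_3 .
  \end{cases}
\]
Thus $u$ is admissible in \eqref{eq:R}. By \eqref{eq:trace} and
\eqref{eq:dirichlet}, we get $\mathsf{R}_{11}+\mathsf{R}_{22}\leq12\pi\Cp(K)$ and
$\mathsf{R}_{33}\leq8\pi\Cp(K)$. Since
$(\mathsf{R}^{-1})_{jj}\geq1/\mathsf{R}_{jj}$,
\[
  \frac1{2\pi\,\rh(K)}=\tr\mathsf{R}^{-1}
  \geq\frac4{\mathsf{R}_{11}+\mathsf{R}_{22}}+\frac1{\mathsf{R}_{33}}
  \geq\frac{11}{24\pi\Cp(K)} .
\]
This completes the proof of Theorem \ref{th:upper}. \qed

\begin{remark}[Other forms of the no-slip condition]
The field $e-W_e$ equals $e$ on a whole neighborhood of $K$. Hence
\eqref{eq:upperR} and \eqref{eq:two} remain valid if \eqref{eq:R} is replaced by
the infimum over fields with this stronger property.
\end{remark}

\subsection{Proof of Theorem \ref{th:rigid}}\label{se:rigid}

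We place the origin at the center of charge and write $\mu:=\mu_K$ and $B:=B_K$.
Let $X$ and $Y$ be independent random vectors with law $\mu$, and let $\sigma$ be
the uniform probability measure on the unit sphere $\mathbb{S}^2$. For
$\theta\in\mathbb{S}^2$, put
\[
  X_\theta:=X\cdot\theta,\qquad Y_\theta:=Y\cdot\theta,\qquad
  L:=(3B)^{1/2},\qquad h_\theta:=|L\theta|=(3\,\E X_\theta^2)^{1/2}.
\]
By Lemma \ref{le:proj}, for almost every $\theta$ the variable $X_\theta$ has a
density $f_\theta\in L^2(\R)$, and then $h_\theta>0$. Lemma \ref{le:gini} gives
\begin{equation}\label{eq:gini}
  \E|X_\theta-Y_\theta|\leq\tfrac23h_\theta ,
\end{equation}
with equality only if $X_\theta$ is uniform on $[-h_\theta,h_\theta]$. We will
show, under (i) and then under (ii), that equality holds in \eqref{eq:gini} for
almost every $\theta$.

\subsubsection{The overdetermined condition}

Introduce the potential of $\mu$ for the kernel $|x|$, together with its first two
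derivatives:
\[
  H(x):=\E|x-X|,\qquad
  N(x):=\E\frac{x-X}{|x-X|},\qquad
  D(x):=\E\,\mathsf{Q}(x-X).
\]
Here $\mathsf{Q}$ is the Hessian of the Euclidean norm, see \eqref{eq:Q}. Since
$\|\mathsf{Q}(z)\|\leq1/|z|$ and $U^\mu\leq1/\Cp(K)$ everywhere, $D$ is a bounded
Borel function. By Lemma \ref{le:criterion}, the hypothesis $\rh(K)=\Cp(K)$ provides
a symmetric matrix $A$ such that $\int D\,\dd\nu=A$ for all $\nu\in\mathcal{P}(K)$.
We apply this to the normalized restrictions of $\nu$ to Borel sets, and we also
take the trace for $\nu=\mu$. The result is
\begin{equation}\label{eq:over}
  D=A\quad\nu\text{-almost everywhere, for every }\nu\in\mathcal{P}(K),
  \qquad\text{and}\qquad
  \tr A=\frac2{\Cp(K)} .
\end{equation}
Exchanging $X$ and $Y$ shows moreover that, for every symmetric matrix $M$,
\begin{equation}\label{eq:virial}
  \E N(Y)=0
  \qquad\text{and}\qquad
  \E\frac{(X-Y)\cdot M(X-Y)}{|X-Y|}=2\,\E\bigl[MY\cdot N(Y)\bigr].
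\end{equation}

\subsubsection{Dilations of the equilibrium measure under (i)}

Put $T:=\tr(AB)$.

\begin{lemma}[Interaction with a dilate]\label{le:dilate}
Under (i), for every $t\in(0,1]$,
\begin{equation}\label{eq:dilate}
  \E\,\mathsf{Q}(X-tY)=A,\qquad
  \E|X-tY|=\frac{3+t^2}2\,T,\qquad
  \E|X|=\frac32\,T .
\end{equation}
\end{lemma}

\begin{proof}
By (i), the law of $tY$ belongs to $\mathcal{P}(K)$, so the first identity follows
from \eqref{eq:over}. By Fubini's theorem, for $\mu$-almost every $y$ we have
$D(sy)=A$ for almost every $s\in(0,1)$. Fix such a point $y\neq0$. If $x$ is not on
the line $\R y$, then
\[
  \frac{ty-x}{|ty-x|}=-\frac{x}{|x|}+\int_0^t\mathsf{Q}(sy-x)\,y\,\dd s,
  \qquad
  |ty-x|=|x|+\int_0^t y\cdot\frac{sy-x}{|sy-x|}\,\dd s .
\]
Lines are polar, hence $\mu$-negligible, and $U^\mu$ is bounded. We may therefore
integrate both identities against $\mu(\dd x)$. The first one gives
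$N(ty)=N(0)+tAy$. Taking $t=1$ and averaging over $y$, we get $N(0)=0$ from
\eqref{eq:virial} and $\E Y=0$. The second identity then gives
$H(ty)=H(0)+\frac{t^2}2\,y\cdot Ay$, so that
\[
  \E|X-tY|=\E|X|+\frac{t^2}2\,T .
\]
Finally, \eqref{eq:virial} with $M=\Id$ reads $\E|X-Y|=2T$. Comparing with the case
$t=1$, we obtain $\E|X|=\frac32T$.
\end{proof}

\subsubsection{Mellin transforms of the projections under (i)}

We have
\[
  \int\E|X_\theta|^{-1/2}\,\sigma(\dd\theta)=2\,\E|X|^{-1/2}
  \leq2\,U^\mu(0)^{1/2}<\infty .
\]
For almost every $\theta$, the function
\begin{equation}\label{eq:m}
  m_\theta(z):=(z+1)\,\E|X_\theta|^z
\end{equation}
is thus continuous and $O(1+|z|)$ on the strip $|\Re z|\leq\frac12$, and holomorphic
inside it. Note that $m_\theta(0)=1$. The normalization is such that
$m_\theta(z)=h_\theta^z$ when $X_\theta$ is uniform on $[-h_\theta,h_\theta]$.

\begin{lemma}[Bounds on the edges of the strip]\label{le:edges}
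Under (i), for almost every $\omega\in\R$,
\begin{equation}\label{eq:edges}
  \int h_\theta^2\,\bigl|m_\theta(-\tfrac12+\ii\omega)\bigr|^2\sigma(\dd\theta)\leq\frac32T
  \qquad\text{and}\qquad
  \int\bigl|m_\theta(\tfrac12+\ii\omega)\bigr|^2\sigma(\dd\theta)\leq\frac32T .
\end{equation}
\end{lemma}

\begin{proof}
Write $\hat\varphi(\omega):=\int\varphi(u)\mathrm{e}^{\ii\omega u}\dd u$. For real
$\varphi\in L^2(\R)$, the autocorrelation
$\tau\mapsto\int\varphi(u)\varphi(u+\tau)\dd u$ is even and is the inverse Fourier
transform of $|\hat\varphi|^2$. Recall also that the Fourier transform of
$\mathrm{e}^{-b|\tau|}$ is $2b/(b^2+\omega^2)$. In what follows $\tau\geq0$ and
$t:=\mathrm{e}^{-\tau}$.

\emph{The left edge.} Put
$\varphi_\theta^\pm(u):=\mathrm{e}^{u/2}f_\theta(\pm\mathrm{e}^u)$. Then
\[
  \sum_\pm\int\varphi_\theta^\pm(u)\varphi_\theta^\pm(u+\tau)\,\dd u
  =t^{1/2}\int_\R f_\theta(s)\,\frac{f_\theta(s/t)}t\,\dd s ,
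\]
and $f_\theta(s/t)/t$ is the density of $tY_\theta$. We multiply by
$h_\theta^2=3\,\theta\cdot B\theta$ and integrate in $\theta$. By Lemma
\ref{le:proj} and the first identity in \eqref{eq:dilate}, the result is
$\frac34T\mathrm{e}^{-\tau/2}$. The case $\tau=0$ shows that the left-hand side
below is integrable in $\omega$. Fubini's theorem and the injectivity of the Fourier
transform then give, for almost every $\omega$,
\[
  \int h_\theta^2\sum_\pm|\hat\varphi_\theta^\pm(\omega)|^2\,\sigma(\dd\theta)
  =\frac{\frac34T}{\omega^2+\frac14} .
\]
Since
$m_\theta(-\frac12+\ii\omega)=(\frac12+\ii\omega)\bigl(\hat\varphi_\theta^+(\omega)+\hat\varphi_\theta^-(\omega)\bigr)$,
the first bound follows from $|\alpha+\beta|^2\leq2|\alpha|^2+2|\beta|^2$.

\emph{The right edge.} Put
$\psi_\theta^\pm(u):=\mathrm{e}^{u/2}\,\mathbb{P}(\pm X_\theta>\mathrm{e}^u)$. Then
\begin{align*}
  \sum_\pm\int\psi_\theta^\pm(u)\psi_\theta^\pm(u+\tau)\,\dd u
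  &=t^{-1/2}\sum_\pm\int_0^\infty\mathbb{P}(\pm X_\theta>s,\ \pm tY_\theta>s)\,\dd s\\
  &=\frac{t^{-1/2}}2\,\E\bigl[|X_\theta|+t|Y_\theta|-|X_\theta-tY_\theta|\bigr].
\end{align*}
We integrate in $\theta$, using \eqref{eq:sphere} and \eqref{eq:dilate}. The result is
\[
  \frac{t^{-1/2}}4\Bigl(\frac32+\frac32t-\frac{3+t^2}2\Bigr)T
  =\frac T8\bigl(3\mathrm{e}^{-\tau/2}-\mathrm{e}^{-3\tau/2}\bigr).
\]
As before, it follows that for almost every $\omega$,
\[
  \int\sum_\pm|\hat\psi_\theta^\pm(\omega)|^2\,\sigma(\dd\theta)
  =\frac T8\Bigl(\frac3{\omega^2+\frac14}-\frac3{\omega^2+\frac94}\Bigr)
  =\frac{\frac34T}{(\omega^2+\frac14)(\omega^2+\frac94)} .
\]
For $z=\frac12+\ii\omega$ we have
$m_\theta(z)=z(z+1)\bigl(\hat\psi_\theta^+(\omega)+\hat\psi_\theta^-(\omega)\bigr)$,
and $|z(z+1)|^2$ is the denominator above. This gives the second bound.
\end{proof}

Now apply Lemma \ref{le:strip} to $F(z)=h_\theta^{-z}m_\theta(z)$, for which
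$F(0)=1$, and multiply by $h_\theta$. For almost every $\theta$ this gives
\[
  h_\theta\leq\int_\R
  \frac{|m_\theta(\frac12+\ii\omega)|^2+h_\theta^2\,|m_\theta(-\frac12+\ii\omega)|^2}
  {2\cosh(\pi\omega)}\,\dd\omega .
\]
We integrate in $\theta$ and use Lemma \ref{le:edges} and
$\int_\R\dd\omega/\cosh(\pi\omega)=1$. We obtain
\begin{equation}\label{eq:reverse}
  \frac23\int h_\theta\,\sigma(\dd\theta)\leq T=\frac12\,\E|X-Y|
  =\int\E|X_\theta-Y_\theta|\,\sigma(\dd\theta).
\end{equation}
This is the reverse of the average of \eqref{eq:gini}. Hence equality holds in
\eqref{eq:gini} for almost every $\theta$.

\subsubsection{The argument under (ii)}

Taking for $\nu$ in \eqref{eq:over} the normalized Lebesgue measure on $K$, we see
that $D=A$ almost everywhere in the connected open set whose closure is $K$. The
function $N$ is continuous and its distributional derivative is $D$, so $N$ is affine
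on $K$. By \eqref{eq:virial} and $\E Y=0$, we get $N(x)=Ax$ on $K$. Take $M:=B^{-1}$
and
\[
  \Psi(\theta):=8\,\theta\cdot M\theta-2\tr M ,
\]
which is positive by (ii). From \eqref{eq:sphere} we have
$\int\Psi(\theta)|z\cdot\theta|\,\sigma(\dd\theta)=z\cdot Mz/|z|$. Hence
\eqref{eq:virial} and \eqref{eq:over} give
\begin{equation}\label{eq:iiK}
  \int\Psi(\theta)\,\E|X_\theta-Y_\theta|\,\sigma(\dd\theta)
  =2\tr(MAB)=2\tr A=\frac4{\Cp(K)} .
\end{equation}
Let $\mathcal{E}$ be the image of the closed unit ball under $L$. By Appendix
\ref{ap:ellipsoid}, its equilibrium measure has uniform projections on
$[-h_\theta,h_\theta]$, hence covariance $B$, and $\rh(\mathcal{E})=\Cp(\mathcal{E})$.
So \eqref{eq:iiK} also applies to $\mathcal{E}$. With \eqref{eq:capE}, it reads
\begin{equation}\label{eq:iiE}
  \int\Psi(\theta)\,\tfrac23h_\theta\,\sigma(\dd\theta)
  =4\int\frac{\sigma(\dd\theta)}{h_\theta} .
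\end{equation}
Let $\lambda$ be the uniform probability measure on the solid $\mathcal{E}$. Its
projection in the direction $\theta$ has density
$\frac3{4h_\theta}(1-s^2/h_\theta^2)_+$. By \eqref{eq:frostman} and Lemma
\ref{le:proj},
\[
  \frac1{\Cp(K)}\geq\mathrm{I}(\mu,\lambda)
  \geq2\int\frac3{4h_\theta}\Bigl(1-\frac{\E X_\theta^2}{h_\theta^2}\Bigr)\sigma(\dd\theta)
  =\int\frac{\sigma(\dd\theta)}{h_\theta} .
\]
Thus the left-hand side of \eqref{eq:iiK} is at least that of \eqref{eq:iiE}. Since
$\Psi>0$, equality again holds in \eqref{eq:gini} for almost every $\theta$.

\subsubsection{End of the proof}

In both cases $X_\theta$ is uniform on $[-h_\theta,h_\theta]$ for almost every
$\theta$. The image $\mu_L$ of $\sigma$ under $L$ has the same projections. The two
measures therefore have the same Fourier transform, and $\mu=\mu_L$. Since lines are
polar, $L$ has rank at least $2$. So the image $\mathcal{E}$ of the closed unit ball
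under $L$ is an ellipsoid, and
$\partial\mathcal{E}=L(\mathbb{S}^2)=\operatorname{supp}\mu\subset K$.

On the connected open set $\R^3\setminus\mathcal{E}$, the potential $U^\mu$ is
harmonic, is at most $1/\Cp(K)$, and tends to zero at infinity. It is thus strictly
less than $1/\Cp(K)$ there. By \eqref{eq:frostman}, the set $K\setminus\mathcal{E}$ is
polar, and $K$ is essentially an ellipsoid.

Finally, a compact convex set $K$ contains its center of charge, so it satisfies (i).
Convexity also gives $\mathcal{E}\subset K$. If $K$ had a point outside $\mathcal{E}$,
then $K\setminus\mathcal{E}$ would contain a nondegenerate triangle, which is not
polar. Hence $K=\mathcal{E}$. The converse is contained in Theorem \ref{th:lower}. \qed

\subsection{Proof of Corollary \ref{co:metric}}\label{se:metric}

Capacity is monotone and countably subadditive, and it does not increase under
$1$-Lipschitz maps \cite[Ch.~II]{L}. Using both sides of \eqref{eq:two}, we get
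\[
  \rh(K)\leq\frac{16}9\sum_j\Cp(K_j)\leq\frac{16}9\sum_j\rh(K_j),
  \qquad
  \rh(\Phi(K))\leq\frac{16}9\Cp(K)\leq\frac{16}9\rh(K).
\]
These are the two assertions. \qed

\appendix

\section{Auxiliary results}

\subsection{Equilibrium potentials}

We use the following standard facts, for which we refer to \cite[Ch.~I--II]{L}. If
$K$ is compact and not polar, then Frostman's theorem states that
\begin{equation}\label{eq:frostman}
  U^{\mu_K}\leq\frac1{\Cp(K)}\ \text{ on }\R^3,
  \quad\text{with equality on $K$ outside a polar set.}
\end{equation}
Capacity is also given by the Dirichlet principle
\begin{equation}\label{eq:dirichlet}
  4\pi\Cp(K)=\inf\Bigl\{\int|\nabla\phi|^2\,\dd x:\
  \phi\in C_c^\infty(\R^3),\ \phi=1\text{ near }K\Bigr\}.
\end{equation}
A measure $\nu$ of finite energy defines a continuous linear form
$u\mapsto\int u\,\dd\nu$ on $\dot H^1$, where $u$ stands for its quasi-continuous
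representative.

\subsection{The Alt--Caffarelli--Friedman formula}

\begin{lemma}[{\cite[Lemma 5.1]{ACF}, see also \cite[Ch.~2]{PSU}}]\label{le:acf}
Let $f_1,f_2$ be nonnegative continuous subharmonic functions on $\R^3$ with
$f_1f_2=0$ and $f_1(x_0)=f_2(x_0)=0$. Then
\[
  r\longmapsto\frac1{r^4}
  \int_{|x-x_0|<r}\frac{|\nabla f_1|^2}{|x-x_0|}\,\dd x
  \int_{|x-x_0|<r}\frac{|\nabla f_2|^2}{|x-x_0|}\,\dd x
\]
is finite and nondecreasing on $(0,\infty)$.
\end{lemma}

\subsection{Energies and one-dimensional projections}

For $z\neq0$, let
\begin{equation}\label{eq:Q}
  \mathsf{Q}(z):=\nabla^2|z|=\frac1{|z|}\Bigl(\Id-\frac{z\otimes z}{|z|^2}\Bigr),
  \qquad\text{so that}\qquad\tr\mathsf{Q}(z)=\frac2{|z|},
\end{equation}
and put $\mathsf{Q}(\mu,\nu):=\iint\mathsf{Q}(x-y)\,\mu(\dd x)\nu(\dd y)$. By
Archimedes' theorem, $z\cdot\theta$ is uniform on $[-|z|,|z|]$ when $\theta$ has law
$\sigma$. Together with the symmetry about the axis $\R z$, this gives
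\begin{equation}\label{eq:sphere}
  \int|z\cdot\theta|\,\sigma(\dd\theta)=\frac{|z|}2,
  \qquad
  \int|z\cdot\theta|\,\theta\otimes\theta\,\sigma(\dd\theta)
  =\frac{|z|}8\Bigl(\Id+\frac{z\otimes z}{|z|^2}\Bigr).
\end{equation}

\begin{lemma}[Projection formula]\label{le:proj}
A compactly supported probability measure $\mu$ has finite energy if and only if its
image under $x\mapsto x\cdot\theta$ has a density $f_\theta$ for almost every
$\theta$, with $\int\|f_\theta\|_{L^2}^2\,\sigma(\dd\theta)<\infty$. If $\mu$ and
$\nu$ are two such measures, with projected densities $f_\theta$ and $g_\theta$, then
\begin{equation}\label{eq:proj}
  \mathsf{Q}(\mu,\nu)=4\int\langle f_\theta,g_\theta\rangle_{L^2}\,
  \theta\otimes\theta\,\sigma(\dd\theta),
  \qquad
  \mathrm{I}(\mu,\nu)=2\int\langle f_\theta,g_\theta\rangle_{L^2}\,\sigma(\dd\theta).
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transforms of $1/|z|$ and $\mathsf{Q}$ are $4\pi/|\xi|^2$ and
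$8\pi\,\xi\otimes\xi/|\xi|^4$. We have the classical identity
$\mathrm{I}(\mu,\mu)=(2\pi)^{-3}\int4\pi|\xi|^{-2}|\hat\mu|^2\dd\xi$ in $[0,\infty]$.
When both energies are finite, we also have
\begin{equation}\label{eq:plancherel}
  \mathsf{Q}(\mu,\nu)=\frac1{(2\pi)^3}\int\frac{8\pi\,\xi\otimes\xi}{|\xi|^4}\,
  \hat\mu(\xi)\,\overline{\hat\nu(\xi)}\,\dd\xi .
\end{equation}
Indeed, the corresponding identity is clear when $\mathsf{Q}$ is convolved with a
centered isotropic Gaussian density. The convolved kernel has norm at most $1/|z|$,
because $1/|z|$ is superharmonic. So dominated convergence applies on both sides as
the variance tends to zero. Now $r\mapsto\hat\mu(r\theta)$ is the Fourier transform of
the projection of $\mu$. The lemma follows from polar coordinates and the
one-dimensional Plancherel theorem.
\end{proof}

\subsection{Gini's mean difference}

The next inequality is classical in statistics.

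\begin{lemma}\label{le:gini}
Let $Z,Z'$ be independent real random variables with the same law and
$\E Z^2=h^2/3$, where $h>0$. Then $\E|Z-Z'|\leq\frac23h$, with equality if and only
if $Z$ is uniform on $[-h,h]$.
\end{lemma}

\begin{proof}
If $q$ is the quantile function of $Z$, then
$\E|Z-Z'|=2\int_0^1(2p-1)q(p)\,\dd p$. By the Cauchy--Schwarz inequality this is at
most $2\cdot\frac1{\sqrt3}\cdot\frac h{\sqrt3}$, with equality exactly when
$q(p)=h(2p-1)$ almost everywhere.
\end{proof}

\subsection{A mean value inequality on a strip}

\begin{lemma}\label{le:strip}
Let $F$ be continuous and of polynomial growth on the strip $|\Re z|\leq\frac12$, and
holomorphic inside it. Then
\[
  |F(0)|^2\leq\int_\R
  \frac{|F(\frac12+\ii\omega)|^2+|F(-\frac12+\ii\omega)|^2}{2\cosh(\pi\omega)}\,\dd\omega .
\]
\end{lemma}

\begin{proof}
The residue theorem, applied to $\pi F(z)/\sin(\pi z)$, gives
\[
  F(0)=\int_\R\frac{F(\frac12+\ii\omega)+F(-\frac12+\ii\omega)}{2\cosh(\pi\omega)}\,\dd\omega .
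\]
The case $F=1$ shows that the right-hand side is the integral of $F$ against a
probability measure on the two edges. We conclude by Jensen's inequality.
\end{proof}

\section{Proof of the variational lower bound}\label{ap:lower}

\subsection{The inequality and its equality criterion}

\begin{lemma}[Equality criterion]\label{le:criterion}
Let $K$ be compact and not polar. Then $\rh(K)\geq\Cp(K)$. Equality holds if and only
if the matrix $\mathsf{Q}(\mu_K,\nu)$ is the same for all $\nu\in\mathcal{P}(K)$.
\end{lemma}

\begin{proof}
Write $\mu:=\mu_K$. For $F\in\R^3$, let $S_F$ be the Stokes flow driven by the force
$F\mu$, namely
\[
  \widehat{S_F}(\xi):=\frac1{|\xi|^2}\Bigl(\Id-\frac{\xi\otimes\xi}{|\xi|^2}\Bigr)F\,\hat\mu(\xi).
\]
It is divergence-free, and it belongs to $\dot H^1$ because $\mu$ has finite energy.
For every divergence-free $u\in\dot H^1$,
\begin{equation}\label{eq:weak}
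  \int\nabla S_F:\nabla u\,\dd x=F\cdot\int u\,\dd\mu .
\end{equation}
For $\nu\in\mathcal{P}(K)$ we have $\mathrm{I}(\mu,\nu)=1/\Cp(K)$ by
\eqref{eq:frostman}, so \eqref{eq:plancherel} gives
\begin{equation}\label{eq:M}
  \int S_F\,\dd\nu=\mathsf{M}_\nu F,
  \qquad\text{where}\qquad
  \mathsf{M}_\nu:=\frac1{8\pi}\Bigl(\frac2{\Cp(K)}\,\Id-\mathsf{Q}(\mu,\nu)\Bigr).
\end{equation}
Put $\mathsf{M}:=\mathsf{M}_\mu$. By \eqref{eq:Q}, $\tr\mathsf{M}=1/(2\pi\Cp(K))$. Let
$u_e$ be the minimizer in \eqref{eq:R}, and take $F=\mathsf{R}e$. Then \eqref{eq:weak}
yields
\begin{equation}\label{eq:deficit}
  \int|\nabla(S_F-u_e)|^2\,\dd x
  =F\cdot\mathsf{M}F-2F\cdot e+e\cdot\mathsf{R}e
  =F\cdot(\mathsf{M}-\mathsf{R}^{-1})F .
\end{equation}
Hence $\mathsf{R}^{-1}\leq\mathsf{M}$. Taking traces gives $\rh(K)\geq\Cp(K)$, with
equality if and only if $\mathsf{R}^{-1}=\mathsf{M}$.

If $\mathsf{R}^{-1}=\mathsf{M}$, then $S_F=u_e$ by \eqref{eq:deficit}. So
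\eqref{eq:M} gives $\mathsf{M}_\nu=\mathsf{R}^{-1}$ for every $\nu\in\mathcal{P}(K)$.
Conversely, if $\mathsf{M}_\nu=\mathsf{M}$ for every such $\nu$, then $S_F$ is
admissible in \eqref{eq:R} for the velocity $\mathsf{M}F$. It follows that
$\mathsf{M}\mathsf{R}\mathsf{M}\leq\mathsf{M}$, that is,
$\mathsf{M}\leq\mathsf{R}^{-1}$.
\end{proof}

\subsection{The case of ellipsoids}\label{ap:ellipsoid}

Let $K$ be essentially an ellipsoid $\mathcal{E}$. After a translation, $\mathcal{E}$
is the image of the closed unit ball under a symmetric matrix $L\geq0$ of rank at least
$2$. Put $h_\theta:=|L\theta|$; the rank condition ensures that $1/h_\theta$ is
$\sigma$-integrable. Let $\mu_L$ be the image of $\sigma$ under $L$. It is supported on
$\partial\mathcal{E}\subset K$, and its projection in the direction $\theta$ is uniform
on $[-h_\theta,h_\theta]$. By Lemma \ref{le:proj}, $\mu_L\in\mathcal{P}(K)$.

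Every $\nu\in\mathcal{P}(K)$ is carried by $\mathcal{E}$, so its projection is carried
by $[-h_\theta,h_\theta]$. Therefore \eqref{eq:proj} gives
\begin{equation}\label{eq:AE}
  \mathsf{Q}(\mu_L,\nu)=2\int\frac{\theta\otimes\theta}{h_\theta}\,\sigma(\dd\theta)
  \qquad\text{for all }\nu\in\mathcal{P}(K).
\end{equation}
We now take the trace. This amounts to applying the Laplacian to an identity for the
kernel $|x|$ in order to obtain the Frostman condition for the kernel $|x|^{-1}$, a
device used for Riesz kernels in \cite{CSW}. We find that $\mathrm{I}(\mu_L,\nu)$ does
not depend on $\nu\in\mathcal{P}(K)$. Hence
$\mathrm{I}(\nu,\nu)-\mathrm{I}(\mu_L,\mu_L)$ is the energy of $\nu-\mu_L$, which is
nonnegative. Thus $\mu_K=\mu_L$ and
\begin{equation}\label{eq:capE}
  \frac1{\Cp(K)}=\int\frac{\sigma(\dd\theta)}{h_\theta} .
\end{equation}
By \eqref{eq:AE} and Lemma \ref{le:criterion}, we get $\rh(K)=\Cp(K)$. This completes
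the proof of Theorem \ref{th:lower}. \qed

\end{document}
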